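# A short proof of the classification of almost quaternion-Hermitian structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín Cabrera characterised each of the 64 classes of almost quaternion-Hermitian manifolds by equations on $\nabla\Omega$ and, in dimension at least 12, by equations on $d\Omega$. We give a short, self-contained proof. One contraction identity and the Casimir operator of $\mathfrak{sp}(1)$ diagonalise all the terms in these equations at once. The two theorems of Swann used in the original proof are proved along the way.

## 1. Introduction

An almost quaternion-Hermitian manifold is a Riemannian manifold $M$ of dimension $4n\ge 8$ with a reduction of its structure group to $G=Sp(n)Sp(1)$. It carries a fundamental four-form $\Omega$.

**Known results.** Swann [S1, S2] decomposed the space containing $\nabla\Omega$ into six irreducible summands (four if $n=2$), and proved that $d\Omega$ determines $\nabla\Omega$ when $n\geq3$. In [S3] he determined which summands are detected by $d^*\Omega$. Following Gray and Hervella [GH], Martín Cabrera [MC, Tables 2 and 3] then characterised every class by explicit equations on $\nabla\Omega$. He also gave equations on $d\Omega$ for all 64 classes when $n\ge3$, and for eight classes when $n=2$. This classification is the theorem reproved here.

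The proof in [MC] quotes Swann's theorems on $d\Omega$ and $d^*\Omega$. It describes $\nabla\Omega$ by constrained triples of tensors, finds the eigenvalues of two operators by expanding explicit tensors, and uses a three-term right inverse of the codifferential. Each class is then treated separately by eliminating redundant conditions; two classes are worked out in the paper.

Martín Cabrera and Swann [MS1, MS2] later expressed the six components through the three local Kähler forms, building on [MC]. More recent accounts such as [D, F] quote Swann's theorems. I know of no other proof of the classification tables.

**What is new.** The contribution is a simpler proof.

* One contraction identity, (8) below, gives both the kernel of the codifferential and the four components that it detects. The Casimir operator gives the other two. No constrained triples or test tensors are needed for this.
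* All 64 classes follow from one formula. The particular equations of [MC] are linear combinations of ten fixed vectors, so the separate elimination arguments disappear. This also corrects a few misprints in the table.
* Swann's theorem on $d\Omega$ reduces to an averaged Kähler identity and the nonvanishing of two monomials.

The only external inputs are Schur's lemma, textbook facts about representations of $Sp(n)$ and $Sp(1)$, and the formula for the Hodge star of a power of a Kähler form.

Several ingredients are familiar. The $E$–$H$ notation is Salamon's [Sa]. Casimir operators are used on quaternionic forms in [W, MoS], and testing equivariant maps on single vectors is the method of [S3] and [BH]. The proportionality of $*\Omega$ and $\Omega^{n-1}$ is classical, as is averaging over complex structures. The map $F$ below arises from connections with skew torsion [FI]; see also the flux operators of [SSV]. Identity (8) is used implicitly, without proof, in the two worked examples of [MC].

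## 2. Notation and statement

We work on $V=T_pM$, identified with its dual, with orthonormal basis $(e_r)$, and write $\Lambda^p=\Lambda^pV$. For a skew endomorphism $C$, put $\omega_C(x,y)=\langle x,Cy\rangle$, and let $i_C=\sum_r Ce_r\wedge (e_r\lrcorner\,\cdot\,)$ be the derivation extending $C$. Then
$$
\omega_C=\tfrac12\sum_r Ce_r\wedge e_r,\qquad x\lrcorner\,\omega_C=-Cx,\qquad i_C\omega_D=\omega_{[C,D]}. \tag{1}
$$

The letters $A,B$ run over an adapted basis $I,J,K=IJ$ of the quaternionic structure. Let $\Lambda_A$ be the adjoint of $\omega_A\wedge\cdot\,$. For any form $c$, put
$$
\Omega=\sum_A\omega_A\wedge\omega_A,\qquad f(c)=\sum_A i_Ac\wedge\omega_A .
$$
By (1),
$$
f(\omega_C)=-\tfrac12\, i_C\Omega. \tag{2}
$$

### The modules

We complexify without changing notation, extending inner products bilinearly. Then $V=EH$, where $E=\mathbb C^{2n}$ and $H=\mathbb C^2$ are the standard modules of $Sp(n)$ and $Sp(1)$, and juxtaposition denotes tensor product. The metric is the product of the symplectic forms of $E$ and $H$.

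Let $\Lambda_0^jE$ and $\mathsf K$ be the irreducible modules of trace-free tensors of symmetry types $(1,\dots,1)$ and $(2,1)$. If $n=2$, then $\Lambda^3_0E=0$. The standard decompositions [FH, §§6.1 and 17.3] give
$$
\begin{gathered}
\Lambda^2=S^2E+S^2H+\Lambda_0^2E\,S^2H,\qquad E\otimes\Lambda^2_0E=\Lambda^3_0E+\mathsf K+E,\\
\Lambda^3=(\mathsf K+E)H+(\Lambda^3_0E+E)S^3H .
\end{gathered}
$$

In $\Lambda^2=\mathfrak{so}(V)$, the first two summands form the Lie algebra $\mathfrak g$ of $G$, and the third is $\mathfrak g^\perp$. By (2), $f$ kills $\mathfrak g$. Since $\Omega$ is not $SO(4n)$-invariant, $f$ is nonzero on $\mathfrak g^\perp$, hence injective there.

In an adapted frame $\Omega$ has constant coefficients, so $\nabla_x\Omega=i_C\Omega$ for some skew $C$. Therefore $\nabla\Omega$ lies in
$$
W:=V\otimes f(\Lambda^2)\cong V\otimes\mathfrak g^\perp .
$$
We have $W=W_1\oplus\dots\oplus W_6$, where

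| $W_1$ | $W_2$ | $W_3$ | $W_4$ | $W_5$ | $W_6$ |
|---|---|---|---|---|---|
| $\Lambda^3_0E\,H$ | $\mathsf KH$ | $EH$ | $\Lambda^3_0E\,S^3H$ | $\mathsf K\,S^3H$ | $E\,S^3H$ |

The nonzero summands are irreducible and pairwise non-isomorphic. Likewise $\Lambda^3=U_2\oplus U_3\oplus U_4\oplus U_6$ with $U_j\cong W_j$. A subscript $j$ denotes the component in $W_j$ or $U_j$.

For $T\subseteq\{1,\dots,6\}$, we say that $M$ is *of class $T$* if $\nabla\Omega\in\bigoplus_{j\in T}W_j$ at every point. We write $125$ for $\{1,2,5\}$, and so on.

### The operators

On $W\subset V\otimes\Lambda^4$, define
$$
\delta(x\otimes\varphi)=-x\lrcorner\,\varphi,\qquad \operatorname{alt}(x\otimes\varphi)=x\wedge\varphi,\qquad \mathcal L=\sum_A A\otimes i_A .
$$
Thus $\delta\nabla\Omega=d^*\Omega$ and $\operatorname{alt}\nabla\Omega=d\Omega$. Define $L$ on $\Lambda^p$ and $F\colon\Lambda^3\to W$ by
$$
L=\tfrac12\Big(3p+\sum_A i_A^2\Big),\qquad F(c)=\sum_r e_r\otimes f(e_r\lrcorner\, c).
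$$
All these maps are $G$-equivariant. Expanding $i_A^2$ shows that $L$ is the operator $\sum_A\sum_{i<j}A_{(i)}A_{(j)}$ of [MC].

Put $k=n-1$ and $m=2n+1=2k+3$. To a three-form $c$ attach
$$
\theta_A=A\Lambda_Ac,\qquad \xi=\frac1{6m}\sum_A\theta_A,\qquad \xi_A=\frac{\theta_A-6\xi}{4k},\qquad \beta=\sum_A A\xi_A\wedge\omega_A. \tag{3}
$$
The one-forms $\xi$ and $\xi_A$ are those of [MC].

**Theorem.** *Let $n\ge2$, $a=\nabla\Omega$ and $b=d^*\Omega$, and attach the forms (3) to $b$.*

**(A)** *The components of $b$ are*
$$
b_3=\xi\lrcorner\,\Omega,\quad b_6=-2\beta-b_3,\quad b_2=\tfrac16(3b+Lb)-b_3,\quad b_4=\tfrac16(3b-Lb)-b_6 .
$$
*The components of $a$ are*
$$
\begin{gathered}
a_2=\tfrac16F(b_2),\quad a_3=-\tfrac1{4k}F(b_3),\quad a_4=-\tfrac16F(b_4),\quad a_6=-\tfrac1{2m}F(b_6),\\
a_1=\tfrac16(\mathcal La+2a)-a_2-a_3,\qquad a_5=\tfrac16(4a-\mathcal La)-a_4-a_6 .
\end{gathered}
$$
*Hence each class $T$ is characterised by the single explicit equation $\sum_{j\notin T}a_j=0$. It is also characterised by the equations of [MC], as listed in §5.*

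**(B)** *With the orientation given by $\omega_I^{2n}$,*
$$
b=-\frac{6(n-1)}{(2n-1)!}*(\Omega^{n-2}\wedge d\Omega),\qquad (*d\Omega)\wedge\omega_A\wedge\omega_A=-2*\theta_A. \tag{4}
$$
*In particular, $d\Omega$ determines $b$ and all the forms (3).*

**(C)** *In either set of equations for the class $T$, make the replacements*
$$
a\mapsto d\Omega,\qquad \mathcal La\mapsto L(d\Omega)-2\,d\Omega,\qquad F(c)\mapsto 2f(c), \tag{5}
$$
*leaving equations between three-forms or one-forms unchanged. If $n\geq3$, the resulting equations on $d\Omega$ characterise the class $T$. If $n=2$, they characterise $T\cup\{5\}$, which gives the eight classes containing $\mathsf KS^3H$.*

The proof is pointwise. From now on, $a$ is any element of $W$ and $b=\delta a$.

## 3. The six components

### Step 1. The Casimir operator

Let $\mathrm{Cas}$ be minus the sum of the squares of the actions of $I,J,K\in\mathfrak{sp}(1)$. It acts on $S^jH$ as $j(j+2)$, so as $3,8,15$ for $j=1,2,3$.

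By definition, $L=\frac12(3p-\mathrm{Cas})$ on $\Lambda^p$. On $W$, expanding $(A\otimes1+1\otimes i_A)^2$ gives $\mathrm{Cas}=3+8-2\mathcal L$. Therefore
$$
\mathcal L=\begin{cases}4&\text{on }W_1+W_2+W_3,\\-2&\text{on }W_4+W_5+W_6,\end{cases}
\qquad
L=\begin{cases}3&\text{on }U_2+U_3,\\-3&\text{on }U_4+U_6.\end{cases} \tag{6}
$$

### Step 2. Traces of three-forms

**Lemma 1.** *For every three-form $c$,*
$$
c_3+c_6=-2\beta,\qquad c_3=\xi\lrcorner\,\Omega. \tag{7}
$$
*Moreover, $c_3=0$ if and only if $\xi=0$, and $c_6=0$ if and only if $\xi_I=\xi_J=\xi_K$.*

*Proof.* Each map $c\mapsto\theta_A$ is $Sp(n)$-equivariant, so it kills $U_2+U_4$. We may therefore assume $c\in U_3+U_6$.

Consider a form $c=-2\sum_BB\zeta_B\wedge\omega_B$ with $\zeta_B\in V$. It lies in $U_3+U_6$, again by $Sp(n)$-equivariance. From (1),
$$
\Lambda_A(y\wedge\omega_B)=2n\,\delta_{AB}\,y+BAy .
$$
Now $(AB)^2$ equals $1$ if $A=B$ and $-1$ otherwise. With $\zeta=\frac13\sum_B\zeta_B$, this gives $\theta_A=4k\zeta_A+6\zeta$. Hence $\xi=\zeta$ and $\xi_A=\zeta_A$.

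So the forms considered make up a space of dimension $12n=\dim(U_3+U_6)$, and each satisfies $c=-2\beta$. Those with equal $\zeta_A$ are the forms $\zeta\lrcorner\,\Omega$, which make up $U_3$. The $G$-map $c\mapsto\xi\lrcorner\,\Omega$ is the identity on $U_3$ and, by Schur's lemma, zero on $U_6$. This proves (7).

It follows that $c_6=-2\sum_AA(\xi_A-\xi)\wedge\omega_A$. The last assertions hold because the parametrisation by $(\zeta_A)$ is injective and $\xi$ is the mean of the $\xi_A$. ∎

### Step 3. The contraction identity

**Lemma 2.** *The map $\delta F$ acts on $U_2,U_3,U_4,U_6$ by the scalars*
$$
\mu_2=6,\qquad\mu_3=-4k,\qquad\mu_4=-6,\qquad\mu_6=-2m .
$$

*Proof.* Fix $A$ and put $\gamma_r=i_A(e_r\lrcorner\, c)=Ae_r\lrcorner\, c+e_r\lrcorner\, i_Ac$. Then
$$
\sum_re_r\lrcorner\,\gamma_r=2\Lambda_Ac=-2A\theta_A,\qquad \sum_rAe_r\wedge\gamma_r=3c+i_A^2c .
$$
By (1),
$$
-e_r\lrcorner\,(\gamma_r\wedge\omega_A)=Ae_r\wedge\gamma_r-(e_r\lrcorner\,\gamma_r)\wedge\omega_A .
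$$
Summing over $r$ and $A$ gives
$$
\boxed{\ \delta F(c)=2Lc+2\sum_AA\theta_A\wedge\omega_A .\ } \tag{8}
$$
By (3) and (7), the right side is $2Lc-4k(c_3+c_6)-6c_3$. Now apply (6). ∎

By Schur's lemma, $\delta$ kills $W_1+W_5$. For $j=2,3,4,6$, it also gives $\delta W_j\subseteq U_j$ and $FU_j\subseteq W_j$. Since $\mu_j\ne0$, both maps are isomorphisms between $U_j$ and $W_j$. Hence
$$
\ker\delta=W_1+W_5,\qquad b_j=\delta a_j,\qquad F(b_j)=\mu_ja_j\quad(j=2,3,4,6). \tag{9}
$$
Equations (6), (7) and (9) give all the formulas in (A).

## 4. Passing to $d\Omega$

### Proof of (B)

For a unit vector $t\in\mathbb R^3$, the form $\omega_t=\sum_At_A\omega_A$ is the Kähler form of an orthogonal complex structure. These structures induce the same orientation, since the sphere is connected. Thus
$$
*\frac{\omega_t^2}{2}=\frac{\omega_t^{2n-2}}{(2n-2)!}.
$$
The mean of $(t\cdot y)^{2j}$ over the sphere is the polynomial $|y|^{2j}/(2j+1)$. Since two-forms commute, the mean of $\omega_t^{2j}$ is $\Omega^j/(2j+1)$. Averaging therefore gives
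$$
*\Omega=\kappa\,\Omega^{n-1},\qquad\kappa=6/(2n-1)!\,.
$$
Apply $i_C$, which commutes with $*$. By (2), we get $*\varphi=\kappa k\,\Omega^{n-2}\wedge\varphi$ for all $\varphi\in f(\Lambda^2)$. Since $x\lrcorner\,\varphi=*(x\wedge*\varphi)$, it follows that
$$
\delta a=-\kappa k*(\Omega^{n-2}\wedge\operatorname{alt}a). \tag{10}
$$
This is the first formula in (4).

For the second, consider the equivariant maps $S^2H\otimes\mathfrak g^\perp\to\Lambda^2$ given by $A\otimes c\mapsto\Lambda_Af(c)$ and $A\otimes c\mapsto i_Ac$. The source is $\Lambda_0^2E\,(S^4H+S^2H+\mathbb C)$. It shares exactly one irreducible summand with the target, of multiplicity one in each. The second map is nonzero, so the first is a multiple of it.

Thus, for $\varphi=f(c)$, the two-form $\gamma=\Lambda_A\varphi$ is a multiple of $i_Ac$. It therefore satisfies $\gamma(Ax,Ay)=-\gamma(x,y)$. In particular, $\Lambda_A\gamma=0$ and $Ax\lrcorner\,\gamma=-A(x\lrcorner\,\gamma)$.

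By (1) and adjointness, $\Lambda_A(x\wedge\psi)=x\wedge\Lambda_A\psi-Ax\lrcorner\,\psi$ for every form $\psi$. Using this twice,
$$
\Lambda_A^2(x\wedge\varphi)=x\wedge\Lambda_A\gamma-2Ax\lrcorner\,\gamma=2A\Lambda_A(x\lrcorner\,\varphi).
$$
Hence $\Lambda_A^2\operatorname{alt}a=-2A\Lambda_Ab=-2\theta_A$. Finally, $(*\psi)\wedge\omega_A^2=*\Lambda_A^2\psi$ for every five-form $\psi$, which proves (B). ∎

### The kernel of alternation

**Lemma 3** (Swann). *The map $\operatorname{alt}\colon W\to\Lambda^5$ is injective if $n\ge3$. Its kernel is $W_5$ if $n=2$.*

*Proof.* By (9) and (10), the kernel lies in $W_1+W_5$. If $n=2$, then $W_1=0$ and $\Lambda^5\cong\Lambda^3$ contains no copy of $W_5$, which proves that case.

Let $n\ge3$. It suffices to find one vector with nonzero image in each of $W_1$ and $W_5$. Choose independent $\varepsilon_1,\varepsilon_2,\varepsilon_3\in E$ spanning an isotropic subspace. Choose $0\neq h\in H$ with $Ih=\mathrm ih$, and put
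$$
h'=Jh,\qquad u_j=\varepsilon_jh,\qquad v_j=\varepsilon_jh' .
$$
These six vectors are independent and span a totally isotropic subspace $N\subset V$. It is invariant under $I,J,K$, because
$$
(I,J,K)u_j=(\mathrm iu_j,\;v_j,\;-\mathrm iv_j),\qquad (I,J,K)v_j=(-\mathrm iv_j,\;-u_j,\;-\mathrm iu_j).
$$
Contraction with $x\in N$ kills $N$. So for $x,y\in N$ and $c\in\Lambda^2N$, (1) gives
$$
x\lrcorner\,(y\wedge f(c))=y\wedge\Phi(c,x),\qquad\text{where }\ \Phi(c,x)=\sum_Ai_Ac\wedge Ax. \tag{11}
$$

We omit wedge signs between the $u$'s and $v$'s. Put
$$
p_{jl}=u_ju_l=(\varepsilon_j\wedge\varepsilon_l)\otimes hh,\qquad
q_{jl}=u_jv_l+v_ju_l=(\varepsilon_j\wedge\varepsilon_l)\otimes(hh'+h'h).
$$
Both lie in $\mathfrak g^\perp$. Dropping the indices $j,l$ and writing $p'=v_jv_l$, we have
$$
(i_I,i_J,i_K)p=(2\mathrm ip,\;q,\;-\mathrm iq),\qquad (i_I,i_J,i_K)q=\big(0,\;2(p'-p),\;-2\mathrm i(p'+p)\big).
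$$
Therefore
$$
\Phi(p,u_s)=-2pu_s,\qquad\Phi(p,v_s)=2pv_s-2qu_s,\qquad\Phi(q,u_s)=-4pv_s. \tag{12}
$$

Now put
$$
w_5=u_1\otimes f(p_{12}),\qquad w_1=\sum_{\text{cyclic }(123)}\big(2v_1\otimes f(p_{23})-u_1\otimes f(q_{23})\big).
$$
Under $W\cong(E\otimes\Lambda_0^2E)\otimes(H\otimes S^2H)$, these correspond to
$$
\big(\varepsilon_1\otimes(\varepsilon_1\wedge\varepsilon_2)\big)\otimes hhh
\qquad\text{and}\qquad
(\varepsilon_1\wedge\varepsilon_2\wedge\varepsilon_3)\otimes(2h'hh-hhh'-hh'h).
$$
In the first, the $E$-factor is trace-free with zero alternation and the $H$-factor is symmetric, so $w_5\in W_5$. In the second, the $E$-factor is trace-free and skew and the $H$-factor has zero symmetrisation, so $w_1\in W_1$. By (11) and (12),
$$
\begin{aligned}
v_3\lrcorner\operatorname{alt}w_5&=-2\,u_1v_1u_2u_3\ne0,\\
u_1\lrcorner\operatorname{alt}w_1&=-4\,v_1u_2u_3u_1+12\,u_1u_2u_3v_1=16\,u_1u_2u_3v_1\ne0 .
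\end{aligned}
$$
This proves the lemma. ∎

### Proof of (C)

The replacements (5) are exactly the effect of applying $\operatorname{alt}$. Indeed, by Step 1, both $\mathcal L+2$ on $W$ and $L$ on $\Lambda^5$ equal $\frac12(15-\mathrm{Cas})$. Hence $\operatorname{alt}\mathcal La=(L-2)\operatorname{alt}a$.

Also, with $\gamma_r$ as in Lemma 2, we have $\sum_re_r\wedge\gamma_r=-i_Ac+3i_Ac$. Hence $\operatorname{alt}F(c)=2f(c)$.

Every $W$-valued equation for the class $T$ has the form $\sum_j\lambda_ja_j=0$ with constants $\lambda_j$; for the equations of [MC] this is displayed in §5. By Lemma 3, its alternation says that $\lambda_ja_j=0$ for all $j$ if $n\ge3$, and for all $j\neq5$ if $n=2$. The remaining equations depend only on $b$, so they do not involve $a_5$. This proves (C). ∎

## 5. The equations of Martín Cabrera

All the classes have now been characterised. It remains to read off the particular equations chosen in [MC]. They are built from
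$$
P=F(b),\qquad Q=F(Lb),\qquad R=F(\beta),\qquad Z=F(\xi\lrcorner\,\Omega).
$$

In [MC] the last tensor is written as
$$
Z_x=x\wedge(\xi\lrcorner\,\Omega)-\xi\wedge(x\lrcorner\,\Omega). \tag{13}
$$
To see that the two expressions agree, use (1) to get
$$
x\lrcorner\,(\xi\lrcorner\,\Omega)=-2\sum_A\big(\langle x,A\xi\rangle\,\omega_A+A\xi\wedge Ax\big).
$$
This equals $2\xi\wedge x$ modulo $\mathfrak g$, because $\xi\wedge x+\sum_AA\xi\wedge Ax$ is invariant under $I,J,K$ and so lies in $\mathfrak{sp}(n)$. Now (2) gives (13). In particular, (5) replaces $Z$ by $\operatorname{alt}Z=4\,\xi\wedge\Omega$.

Say that an expression has *weight* $(\lambda_1,\dots,\lambda_6)$ if it equals $\sum_j\lambda_ja_j$. For a three-form, use $\sum_j\lambda_jb_j$ instead, with $\lambda_1=\lambda_5=0$. By (6), (7) and (9), the basic weights are as follows.

| Tensor | Weight | Three-form | Weight |
|---|---|---|---|
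| $a$ | $(1,1,1,1,1,1)$ | | |
| $\mathcal La$ | $(4,4,4,-2,-2,-2)$ | | |
| $P$ | $(0,6,-4k,-6,0,-2m)$ | $b$ | $(0,1,1,1,0,1)$ |
| $Q$ | $(0,18,-12k,18,0,6m)$ | $Lb$ | $(0,3,3,-3,0,-3)$ |
| $R$ | $(0,0,2k,0,0,m)$ | $-2\beta$ | $(0,0,1,0,0,1)$ |
| $Z$ | $(0,0,-4k,0,0,0)$ | $\xi\lrcorner\,\Omega$ | $(0,0,1,0,0,0)$ |

Such an expression vanishes exactly when $a_j=0$ for every $j$ with $\lambda_j\ne0$. Consequently:

> An equation characterises the class given by the positions of the zeros in the weight of its left side minus its right side.

The next table lists the equations and these weights, computed using $m=2k+3$. The weight shown omits the term in square brackets. Including that term cancels the third entry and changes nothing else, which gives the class in brackets. No displayed entry other than $0$ vanishes for an integer $k\geq1$.

| Class | Equation | Weight of left minus right |
|---|---|---|
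| ∅ [3] | $a=0\ \ [-\frac1{4k}Z]$ | $(1,1,1,1,1,1)$ |
| 2 [23] | $a=\frac16P\ \ [-\frac m{12k}Z]$ | $(1,0,\frac m3,2,1,1+\frac m3)$ |
| 4 [34] | $a=-\frac16P\ \ [+\frac{m-6}{12k}Z]$ | $(1,2,1-\frac{2k}3,0,1,-\frac{2k}3)$ |
| 6 [36] | $a=\frac1mR\ \ [-\frac3{4km}Z]$ | $(1,1,\frac3m,1,1,0)$ |
| 24 [234] | $a=\frac1{18}Q\ \ [-\frac m{12k}Z]$ | $(1,0,\frac m3,0,1,-\frac{2k}3)$ |
| 26 [236] | $a=\frac16P+\frac{m+3}{3m}R\ \ [-\frac3{4km}Z]$ | $(1,0,\frac3m,2,1,0)$ |
| 46 [346] | $a=-\frac16P-\frac{2k}{3m}R\ \ [-\frac3{4km}Z]$ | $(1,2,\frac3m,0,1,0)$ |
| 246 [2346] | $a=\frac1{18}Q-\frac{2k}{3m}R\ \ [-\frac{4k^2+m^2}{12km}Z]$ | $(1,0,\frac{4k^2+m^2}{3m},0,1,0)$ |
| 123 | $\mathcal La=4a$ | $(0,0,0,-6,-6,-6)$ |
| 14 [134] | $\mathcal La=4a+P\ \ [-Z]$ | $(0,-6,4k,0,-6,4k)$ |
| 126 [1236] | $\mathcal La=4a-\frac6mR\ \ [-\frac3mZ]$ | $(0,0,\frac{12k}m,-6,-6,0)$ |
| 1234 | $\mathcal La=4a+\frac12P-\frac16Q$ | $(0,0,0,0,-6,4k)$ |
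| 146 [1346] | $\mathcal La=4a+P+\frac{4k}mR\ \ [-\frac3mZ]$ | $(0,-6,\frac{12k}m,0,-6,0)$ |
| 1246 [12346] | $\mathcal La=4a+\frac12P-\frac16Q+\frac{4k}mR\ \ [+\frac{2k}mZ]$ | $(0,0,-\frac{8k^2}m,0,-6,0)$ |
| 456 [3456] | $\mathcal La=-2a\ \ [-\frac3{2k}Z]$ | $(6,6,6,0,0,0)$ |
| 25 [235] | $\mathcal La=-2a+P\ \ [-\frac m{2k}Z]$ | $(6,0,2m,6,0,2m)$ |
| 256 [2356] | $\mathcal La=-2a+P+2R\ \ [-\frac3{2k}Z]$ | $(6,0,6,6,0,0)$ |
| 2456 [23456] | $\mathcal La=-2a+\frac12P+\frac16Q\ \ [-\frac m{2k}Z]$ | $(6,0,2m,0,0,0)$ |
| 15 [135] | $b=0\ \ [+\xi\lrcorner\,\Omega]$ | $(0,1,1,1,0,1)$ |
| 1356 | $b=-2\beta$ | $(0,1,0,1,0,0)$ |
| 1235 | $Lb=3b$ | $(0,0,0,-6,0,-6)$ |
| 1456 [13456] | $Lb=-3b\ \ [+6\,\xi\lrcorner\,\Omega]$ | $(0,6,6,0,0,0)$ |
| 1256 [12356] | $Lb=3b+12\beta\ \ [+6\,\xi\lrcorner\,\Omega]$ | $(0,0,6,-6,0,0)$ |
| 12456 | $\xi=0$ | equivalent to $b_3=0$, by Lemma 1 |
| 12345 | $\xi_I=\xi_J=\xi_K$ | equivalent to $b_6=0$, by Lemma 1 |

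This accounts for 44 classes. The class $123456$ needs no equation. Imposing two equations intersects the corresponding classes, and the other 19 classes are obtained in this way, as in [MC].

| Add the equation | to the equations of | to obtain, respectively |
|---|---|---|
| $b=0$ | 123, 456 | 1, 5 |
| $b=\xi\lrcorner\,\Omega$ | 123, 3456 | 13, 35 |
| $b=-2\beta$ | 126, 1236, 456, 3456 | 16, 136, 56, 356 |
| $\xi=0$ | 123, 1234, 1235, 1356, 12345 | 12, 124, 125, 156, 1245 |
| $\xi_I=\xi_J=\xi_K$ | 456, 3456, 2456, 23456, 1456, 13456 | 45, 345, 245, 2345, 145, 1345 |

The alternative criteria in [MC] follow at once from (3) and (4):

* Class $15$ is characterised by $\Omega^{n-2}\wedge d\Omega=0$.
* Class $12456$ is characterised by $(*d\Omega)\wedge\Omega=0$.
* Class $12345$ is characterised by the equality of the three forms $(*d\Omega)\wedge\omega_A^2$, and class $1245$ by their vanishing.

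This gives the $\nabla\Omega$ column of [MC, Table 2]. Its $d\Omega$ column is obtained by the replacements (5).

For $n=2$, ignore the indices $1$ and $4$. The eight rows of [MC, Table 3] are, in order, the results of applying (5) to the equations for
$$
\varnothing,\quad 1245,\quad 3,\quad 6\ (\text{or }456),\quad 12345\ (\text{or }123),\quad 12456,\quad 36,\quad 236 .
$$
This completes the proof of the Theorem. ∎

**Remark.** The list differs from Table 2 in the arXiv version of [MC] only in the following ways.

1. For class $12346$, the term $\frac{2k}mZ$ and its alternation are printed there with the opposite sign. With that sign, the equation defines class $1246$.
2. In the $d\Omega$ column for classes $356$ and $3456$, the printed coefficient $6/(2k)$ should be $6/k$.
3. For classes $1234$ and $1246$, $d\Omega$ is printed for $d^*\Omega$ inside $i_A(\cdot)$. For class $16$, $\Omega_B$ is printed for $\omega_B$. One sum for class $1246$ carries a spurious index $B$.
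4. The extra conditions imposed there, $\xi_I=\xi_J=\xi_K$ for classes $2$ and $23$, and $\xi=0$ for classes $4$, $6$ and $46$, are correct but redundant.

The constant in the first formula of (4) also differs from the one printed in [MC]. This does not affect the form of any entry in the tables.
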